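\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\bc}{{\mathbf c}}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bu}{{\mathbf u}}
\newcommand{\bv}{{\mathbf v}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\bx}{{\mathbf x}}
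\newcommand{\by}{{\mathbf y}}
\newcommand{\bz}{{\mathbf z}}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title{A short proof of the Martin--Ng theorem on inclusive prime number races}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A prime number race among residue classes $a_1,\dots,a_r$ modulo~$q$ is called inclusive when each ordering of the counting functions $\pi(x;q,a_j)$ holds on a set of positive logarithmic density. Assuming the generalized Riemann hypothesis, Martin and Ng proved that these densities exist, that they are positive, and that the limiting distribution has full support, provided in each case that enough zeros of Dirichlet $L$-functions take part in no rational linear relation. We give a short proof of all three assertions. Starting from the explicit formula, it uses the invariance of Haar measure, the fact that a nonzero polynomial has finitely many roots, and one minimization over a finite-dimensional torus.
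\end{abstract}

\maketitle

\section{Introduction}

Fix a modulus $q\ge3$ and $r\ge2$ distinct reduced residues $a_1,\dots,a_r$ modulo~$q$, and let $\pi(x;q,a)$ count the primes $p\le x$ with $p\equiv a\pmod q$. The prime number race among these residues asks how often
\begin{equation}\label{ordering}
\pi(x;q,a_{\sigma(1)})>\pi(x;q,a_{\sigma(2)})>\dots>\pi(x;q,a_{\sigma(r)})
\end{equation}
for a given permutation~$\sigma$. Every ordering is expected to occur a positive proportion of the time. We use the vocabulary that Martin and Ng~\cite{MN} introduced to make this precise.

\begin{definition}\label{inclusive def}
The \emph{logarithmic density} of a set $\cP$ of positive numbers is the limit, if there is one, of $y^{-1}\meas\{t\in[0,y]\colon e^t\in\cP\}$ as $y\to\infty$. Put
\[
E(x)=\frac{\log x}{\sqrt x}\big(\phi(q)\pi(x;q,a_j)-\pi(x)\big)_{1\le j\le r}\in\R^r.
\]
Let $\cH\subset\R^r$ be the hyperplane orthogonal to $\bone=(1,\dots,1)$. Set $\cU=\R^r$ if $r<\phi(q)$, and $\cU=\cH$ if $r=\phi(q)$. The race is
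\begin{enumerate}
\item[(a)] \emph{weakly inclusive} if the solution set of~\eqref{ordering} has a logarithmic density for each~$\sigma$;
\item[(b)] \emph{inclusive} if, in addition, none of these densities is zero;
\item[(c)] \emph{strongly inclusive} if, for each open ball in $\R^r$ that meets~$\cU$, the set of $x$ with $E(x)$ in that ball has a logarithmic density, and this density is positive.
\end{enumerate}
\end{definition}

The subject goes back to Chebyshev, and Littlewood proved that the lead changes infinitely often in the races modulo $3$ and~$4$. Rubinstein and Sarnak~\cite{RS} showed that $E(x)$ has a limiting logarithmic distribution under the generalized Riemann hypothesis (GRH). They obtained inclusiveness by assuming further that the nonnegative ordinates of the zeros of the $L$-functions modulo $q$ are linearly independent over~$\Q$. Martin and Ng discovered that a sparse set of independent ordinates is enough, in the following sense.

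\begin{definition}\label{ss def}
Let $\Gamma$ be the set of $\gamma>0$ for which $\frac12+i\gamma$ is a zero of $\prod_{\chi\ne\chi_0}L(s,\chi)$, where $\chi$ runs over the nonprincipal characters modulo~$q$. An ordinate $\gamma\in\Gamma$ is \emph{self-sufficient} if this zero is simple and $\gamma$ lies outside the $\Q$-span of $\Gamma\setminus\{\gamma\}$. Write $\Gamma^S(\chi)$ for the set of self-sufficient $\gamma$ with $L(\frac12+i\gamma,\chi)=0$; these sets are pairwise disjoint. A nonprincipal character $\chi$ is \emph{$k$-sturdy}, \emph{$W$-robust}, or \emph{robust} when, respectively,
\[
\#\Gamma^S(\chi)\ge k,\qquad \sum_{\gamma\in\Gamma^S(\chi)}\frac1\gamma\ge W,\qquad\text{or}\qquad \sum_{\gamma\in\Gamma^S(\chi)}\frac1\gamma=\infty.
\]
\end{definition}

The result is easiest to state when all characters satisfy the same condition (compare \cite[Theorem~1.10]{MN}).

\begin{theorem}\label{all theorem}
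Assume GRH. There is a constant $W(q)$ such that every race modulo $q$ is weakly inclusive if all nonprincipal characters are $1$-sturdy, inclusive if they are all $W(q)$-robust, and strongly inclusive if they are all robust.
\end{theorem}

A particular race needs only some of the characters. Put $\bv_\chi=(\chi(a_1),\dots,\chi(a_r))$, and call $\Re\bv_\chi$ and $\Im\bv_\chi$ the \emph{directions} of~$\chi$. Our purpose is to give a new proof of the following statement, which is the main theorem of Martin and Ng \cite[Theorem~1.11]{MN}.

\begin{theorem}\label{main theorem}
Assume GRH.
\begin{enumerate}
\item[(a)] If $\bone$ and the directions of the $(2r+1)$-sturdy characters span $\R^r$, then the race is weakly inclusive.
\item[(b)] There is a constant $W(q)$ such that, if $\bone$ and the directions of the $W(q)$-robust characters span $\R^r$, then the race is inclusive.
\item[(c)] If the directions of the robust characters span $\cU$, then the race is strongly inclusive.
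\end{enumerate}
\end{theorem}

We prove part (a) under the weaker hypothesis that
\begin{equation}\label{separation}
\text{whenever $j\ne k$, some $1$-sturdy character has $\chi(a_j)\ne\chi(a_k)$.}
\end{equation}
If \eqref{separation} fails for a pair $j,k$, then $\bone$ and the directions of all $1$-sturdy characters lie in the hyperplane $x_j=x_k$. So \eqref{separation} follows from the hypothesis of~(a), and also from that of~(b) when $W(q)>0$.

Theorem~\ref{all theorem} is then a special case. Indeed, suppose that $\bu\in\cU$ is orthogonal to the directions of all nonprincipal characters. Extended by zero to a function on the reduced residues, $\bu$ is constant by orthogonality, and the definition of $\cU$ forces this constant to be~$0$. These directions lie in $\cU$, so they span it, and $\cU+\R\bone=\R^r$.

\begin{remark}
One could meet the letter of part (b) by taking $W(q)$ so large that every $W(q)$-robust character is robust. We do not do this. Our constant is given by formula~\eqref{W formula}, which makes no reference to which ordinates are self-sufficient.
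\end{remark}

\begin{remark}
Part (a) has been reproved and strengthened since \cite{MN}, and the sufficiency of~\eqref{separation} is not new. Devin~\cite{D1,D2} replaced self-sufficient ordinates by a finite block of ordinates that is independent of the rest, combining the convolution method of~\cite{MN} with estimates for oscillatory integrals. Bailleul~\cite{Bai} gave a more elementary treatment through an explicit Kronecker--Weyl theorem and L\'evy's continuity theorem. For parts (b) and (c) we know of no proof other than the original one.
\end{remark}

\section{Notation and plan of the argument}\label{plan section}

GRH is assumed from now on. For $\bu,\bv\in\C^r$ we write $\bu\cdot\bv=\sum u_jv_j$, without conjugation, and $\|\bv\|^2=\bv\cdot\overline\bv$. The standard basis of $\R^r$ is $\be_1,\dots,\be_r$. The unit circle in $\C$ is $\T$, and $m$ is the uniform probability measure on a finite power of~$\T$. A \emph{wedge} is a set of the form $\{\bp\in\R^r\colon p_{\sigma(1)}>\dots>p_{\sigma(r)}\}$, so that \eqref{ordering} says exactly that $E(x)$ lies in a certain wedge.

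\subsection{Outline, and comparison with earlier work}

In Section~\ref{model section} we realize the limiting distribution $\mu$ of $E(x)$ as the law of a random vector on a compact group. Translations of the group rotate finitely many self-sufficient terms of the explicit formula while fixing the sum $R$ of all other terms. So we may freeze $R$ and study $R+X(\bz)$, where $X$ is a trigonometric polynomial of degree one on a torus. The densities exist because $R+X(\bz)$ almost never lies on a given hyperplane or sphere (Section~\ref{existence section}). They are positive because the value of $R+X(\bz)$ nearest to a given target must be close to it, since otherwise turning a single term would bring it nearer (Section~\ref{positivity section}).

The idea of splitting off the self-sufficient terms is Martin and Ng's, and Lemma~\ref{rotation lemma} is a finite form of their factorization of $\mu$ as a convolution. The savings come in three places.
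\begin{itemize}
\item They construct the second factor from the Kronecker--Weyl theorem, a splitting of subtori, characteristic functions, and tightness, and they locate its mass with a tail estimate from~\cite{RS}. Here $R$ is given by an orthogonal series, and its second moment is all we need.
\item They prove absolute continuity by Bessel function estimates and Fourier inversion on a subspace. The theorem does not require absolute continuity, and we do not prove it. Two nonzero polynomial coefficients take its place.
\item For positivity, they solve a linear system with bounds, close a polygon for each character, and control the remaining self-sufficient terms by Chebyshev's inequality. Lemma~\ref{nearest lemma} replaces these three steps.
\end{itemize}

Our tools have precedents. Viewing an almost periodic function on a compact group is classical. For prime number races, see \cite[Chapter~5]{Ko}, and also the work of Kaczorowski described in~\cite{FK}, which exploits rotations preserving the closure of the orbit. Zero sets of polynomials were used to exclude ties by Bailleul~\cite{Bai}. Lemma~\ref{nearest lemma} is a quantitative, finite-dimensional relative of the density theorems of Pecherskii type that underlie Voronin's universality theorem (see \cite[Section~3.3]{Ko}). The device of choosing extremal coefficients and altering one at a time is familiar from Bang~\cite{Bang}.

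\section{The explicit formula, a random vector, and rotations}\label{model section}

\subsection{The explicit formula}

Let $n_\chi(\gamma)$ be the order of vanishing of $L(s,\chi)$ at $\frac12+i\gamma$, and let $N(a)$ be the number of square roots of $a$ modulo~$q$. Define
\[
\bb=\big(1-N(a_j)\big)_{1\le j\le r}-2\sum_{\chi\ne\chi_0}n_\chi(0)\overline\bv_\chi,
\qquad
\bc_\gamma=-\frac2{\frac12+i\gamma}\sum_{\chi\ne\chi_0}n_\chi(\gamma)\overline\bv_\chi\quad(\gamma\in\Gamma).
\]
The vector $\bb$ is real because $n_\chi(0)=n_{\overline\chi}(0)$. Also
\begin{equation}\label{ss coefficient}
\bc_\gamma=-\frac{2\overline\bv_\chi}{\frac12+i\gamma}\qquad\text{for }\gamma\in\Gamma^S(\chi).
\end{equation}
We quote two standard facts from number theory, neither of which involves linear independence. The first is the explicit formula in mean square \cite[equation~(2.5) and Lemma~2.2]{RS}, written here with conjugate zeros paired.

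\begin{prop}\label{explicit prop}
Put $E_T(x)=\bb+\Re\sum_{\gamma\in\Gamma,\,\gamma\le T}\bc_\gamma x^{i\gamma}$. Under GRH,
\[
\lim_{T\to\infty}\limsup_{y\to\infty}\frac1y\int_0^y\|E(e^t)-E_T(e^t)\|^2\,dt=0.
\]
\end{prop}

The second is that $L(s,\chi)$ has $O_q(\log(n+2))$ nontrivial zeros, counted with multiplicity, with ordinates in $[n,n+1]$ for $n\ge0$ \cite[Theorem~10.17]{MV}. It gives $\sum_{n<\gamma\le n+1}\|\bc_\gamma\|\ll_q\log(n+2)/(n+1)$. We may therefore fix $B=B(q)>0$ such that, for each of the finitely many races modulo~$q$,
\begin{equation}\label{B def}
\|\bb\|^2+\sum_{\gamma\in\Gamma}\|\bc_\gamma\|^2\le B^2.
\end{equation}

\subsection{A random vector}

Let $\Lambda$ be the $\Q$-span of $\Gamma$, and let $\Omega$ be the group of all homomorphisms $\omega\colon(\Lambda,+)\to\T$. It is a closed subgroup of the countable product $\T^\Lambda$, so it is compact and carries a Haar probability measure~$\PP$, with expectation~$\E$. Every $\Q$-linear map $\ell\colon\Lambda\to\R$ gives an element $e^{i\ell}$ of~$\Omega$.

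For nonzero $\lambda\in\Lambda$, choose $\ell$ with $\ell(\lambda)=\pi$. Multiplying $\omega$ by $e^{i\ell}$ preserves $\PP$ and changes the sign of $\omega(\lambda)$, so $\E\,\omega(\lambda)=0$. Since $\omega(0)=1$, we obtain
\begin{equation}\label{means agree}
\E\,\omega(\lambda)=\lim_{y\to\infty}\frac1y\int_0^ye^{i\lambda t}\,dt\qquad\text{for every }\lambda\in\Lambda.
\end{equation}
In particular the random variables $\omega(\lambda)$ are orthonormal. By~\eqref{B def}, the series
\[
Y(\omega)=\bb+\Re\sum_{\gamma\in\Gamma}\bc_\gamma\,\omega(\gamma)
\]
converges in $L^2(\Omega)$. Let $\mu$ be the law of~$Y$. When $r=\phi(q)$, the coordinates of $\bb$ and of each $\bc_\gamma$ sum to zero, by orthogonality and because $\sum_jN(a_j)=\phi(q)$. Thus $\mu(\cU)=1$ in all cases.

\begin{lemma}\label{density lemma}
If $\cA\subset\R^r$ is a Borel set with $\mu(\partial\cA)=0$, then $\{x\colon E(x)\in\cA\}$ has logarithmic density $\mu(\cA)$.
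\end{lemma}

\begin{proof}
Let $Y_T$ be the partial sum of $Y$ over $\gamma\le T$. If $f$ is a polynomial on $\R^r$, then $f(E_T(e^t))$ is a finite linear combination of functions $e^{i\lambda t}$ with $\lambda\in\Lambda$, and $f(Y_T)$ is the same combination of the $\omega(\lambda)$. Hence \eqref{means agree} gives
\[
\lim_{y\to\infty}\frac1y\int_0^yf(E_T(e^t))\,dt=\E f(Y_T).
\]
Both $E_T$ and $Y_T$ are bounded, so the Weierstrass approximation theorem extends this to all continuous~$f$. If $f$ is Lipschitz with constant $K$, it follows that
\[
\limsup_{y\to\infty}\bigg|\frac1y\int_0^yf(E(e^t))\,dt-\E f(Y)\bigg|
\le K\limsup_{y\to\infty}\frac1y\int_0^y\|E(e^t)-E_T(e^t)\|\,dt+K\,\E\|Y-Y_T\|.
\]
The right side tends to $0$ as $T\to\infty$, by Proposition~\ref{explicit prop} and the Cauchy--Schwarz inequality, so the left side is~$0$. Finally, the indicator function of $\cA$ lies between the Lipschitz functions $\min\{1,n\dist(\cdot,\cA^c)\}$ and $\max\{0,1-n\dist(\cdot,\cA)\}$. Since $\mu(\partial\cA)=0$, the $\mu$-integrals of both tend to $\mu(\cA)$ as $n\to\infty$.
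\end{proof}

\subsection{Rotating the self-sufficient terms}

For a finite set $\cG\subset\Gamma$ and $\bz=(z_\gamma)\in\T^\cG$, put
\[
X(\bz)=\Re\sum_{\gamma\in\cG}\bc_\gamma z_\gamma
\qquad\text{and}\qquad
R(\omega)=\bb+\Re\sum_{\gamma\in\Gamma\setminus\cG}\bc_\gamma\,\omega(\gamma).
\]
Orthonormality and \eqref{B def} give $\E\|R\|^2\le B^2$. Hence, whatever $\cG$ may be,
\begin{equation}\label{R small}
\PP(\|R\|\le B)>0.
\end{equation}

\begin{lemma}\label{rotation lemma}
If $\cG$ is a finite set of self-sufficient ordinates, then every Borel set $\cA\subset\R^r$ satisfies
\[
\mu(\cA)=\E\,m\{\bz\in\T^\cG\colon R+X(\bz)\in\cA\}.
\]
\end{lemma}

\begin{proof}
For each $\gamma\in\cG$, self-sufficiency provides a $\Q$-linear map $\ell_\gamma\colon\Lambda\to\Q$ that equals $1$ at $\gamma$ and vanishes on $\Gamma\setminus\{\gamma\}$. Fix $\bz=(e^{i\theta_\gamma})\in\T^\cG$. Multiplication by $\exp(i\sum_{\gamma\in\cG}\theta_\gamma\ell_\gamma)\in\Omega$ preserves~$\PP$. It replaces $\omega(\gamma)$ by $z_\gamma\omega(\gamma)$ for $\gamma\in\cG$, and it leaves $\omega(\gamma)$ unchanged for all other $\gamma\in\Gamma$, so it fixes $R$ almost surely. Therefore
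\[
\mu(\cA)=\PP\Big(R(\omega)+X\big((z_\gamma\omega(\gamma))_{\gamma\in\cG}\big)\in\cA\Big).
\]
Now average over $\bz$ and apply Fubini's theorem. For fixed $\omega$ the point $(z_\gamma\omega(\gamma))_{\gamma\in\cG}$ is uniformly distributed on $\T^\cG$, which gives the stated formula.
\end{proof}

\section{Showing that the densities exist}\label{existence section}

By Lemma~\ref{density lemma}, we must check that the boundaries of wedges and balls carry no mass.

\begin{lemma}\label{null lemma}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\bu\in\R^r$. If $\bu\cdot\bv_\chi\ne0$ for some $1$-sturdy $\chi$, then $\mu\{\bp\colon\bu\cdot\bp=0\}=0$.
\item[(b)] If some character $\chi$ is $2$-sturdy, then every sphere in $\R^r$ has $\mu$-measure~$0$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero Laurent polynomial in one variable has finitely many roots on~$\T$. One in two variables $z,z'$ remains nonzero as a function of $z$ for all but finitely many~$z'$, so its zeros in $\T^2$ form a null set. By Lemma~\ref{rotation lemma}, the zero set of a polynomial $f$ on $\R^r$ is therefore $\mu$-null if we can find a set $\cG$ of one or two self-sufficient ordinates such that $f(\by+X(\bz))$ is a nonzero Laurent polynomial in $\bz$ for every $\by\in\R^r$. Here we write
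\[
X(\bz)=\frac12\sum_{\gamma\in\cG}\big(\bc_\gamma z_\gamma+\overline\bc_\gamma z_\gamma^{-1}\big).
\]

For (a), take $f(\bp)=\bu\cdot\bp$ and $\cG=\{\gamma\}\subset\Gamma^S(\chi)$. The coefficient of $z_\gamma$ is $\frac12\bu\cdot\bc_\gamma$, which is nonzero by~\eqref{ss coefficient}.

For (b), take $f(\bp)=\|\bp-\bx\|^2-\rho^2$ and $\cG=\{\gamma,\gamma'\}\subset\Gamma^S(\chi)$ with $\gamma\ne\gamma'$. By~\eqref{ss coefficient}, the coefficient of $z_\gamma z_{\gamma'}^{-1}$ is
\[
\tfrac12\,\bc_\gamma\cdot\overline\bc_{\gamma'}=\frac{2r}{(\frac12+i\gamma)(\frac12-i\gamma')}\ne0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}(a)]
Assume only~\eqref{separation}. Lemma~\ref{null lemma}(a) with $\bu=\be_j-\be_k$ shows that each hyperplane $p_j=p_k$, for $j\ne k$, is $\mu$-null. These hyperplanes cover the boundary of every wedge. By Lemma~\ref{density lemma}, the solution set of~\eqref{ordering} has a logarithmic density, equal to the $\mu$-measure of the corresponding wedge.
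\end{proof}

\section{$\mu$ has mass in wedges and balls}\label{positivity section}

Let $\cV$ be a nonzero subspace of $\R^r$, and let $\Pi$ be the orthogonal projection onto it. We shall take $\cV=\cH$ for part (b) and $\cV=\cU$ for part~(c).

\begin{lemma}\label{nearest lemma}
Let $\cG\subset\Gamma$ be finite, and suppose that $\sum_{\gamma\in\cG}|\bu\cdot\bc_\gamma|\ge M\|\bu\|$ for all $\bu\in\cV$. Then for each $\bw\in\R^r$ with $\|\bw\|<M$, some $\bz\in\T^\cG$ satisfies
\[
\|\Pi(\bw-X(\bz))\|\le\frac{2B^2}{M-\|\bw\|}.
\]
\end{lemma}

\begin{proof}
Choose $\bz$ to minimize the length of $\bu=\Pi(\bw-X(\bz))$. Given $\gamma\in\cG$, replace the single coordinate $z_\gamma$ by a number $z'\in\T$ with $z'\,\bu\cdot\bc_\gamma=|\bu\cdot\bc_\gamma|$. This adds to $X(\bz)$ the vector $\bd=\Re((z'-z_\gamma)\bc_\gamma)$, of length at most $2\|\bc_\gamma\|$. Minimality gives $\|\bu-\Pi\bd\|^2\ge\|\bu\|^2$, and so
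\[
|\bu\cdot\bc_\gamma|-\bu\cdot\Re(\bc_\gamma z_\gamma)=\bu\cdot\bd=\bu\cdot\Pi\bd\le\tfrac12\|\Pi\bd\|^2\le2\|\bc_\gamma\|^2.
\]
Summing over $\gamma\in\cG$ and using~\eqref{B def}, we obtain $M\|\bu\|-\bu\cdot X(\bz)\le2B^2$. On the other hand, $\bu\cdot(\bw-X(\bz))=\|\bu\|^2\ge0$, so that $\bu\cdot X(\bz)\le\|\bu\|\|\bw\|$. Hence $(M-\|\bw\|)\|\bu\|\le2B^2$.
\end{proof}

\begin{notation}\label{kappa notation}
Let $\eta=\min\{1,\min\Gamma\}>0$. For a set $\cQ$ of nonprincipal characters, put
\[
\kappa(\cQ,\cV)=\min_{\substack{\bu\in\cV\\ \|\bu\|=1}}\ \sum_{\chi\in\cQ}|\bu\cdot\bv_\chi|.
\]
This minimum is positive unless some unit vector of $\cV$ is orthogonal to the directions of every $\chi\in\cQ$. In particular, $\kappa(\cQ,\cH)>0$ if these directions together with $\bone$ span $\R^r$, and $\kappa(\cQ,\cU)>0$ if they span~$\cU$.
\end{notation}

\begin{prop}\label{mass prop}
Let $\bx\in\R^r$ and $\rho>0$. Suppose that every character in $\cQ$ is $W$-robust, where
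\begin{equation}\label{W condition}
\eta\,\kappa(\cQ,\cV)\,W>\|\bx\|+B+\frac{2B^2}\rho.
\end{equation}
Then the open set $\cC=\{\bp\in\R^r\colon\|\Pi(\bp-\bx)\|<\rho\}$ has $\mu(\cC)>0$.
\end{prop}

\begin{proof}
For each $\chi\in\cQ$, choose finitely many elements of $\Gamma^S(\chi)$ whose reciprocals sum to at least $3W/4$, and let $\cG$ consist of all the chosen ordinates. Since $|\frac12+i\gamma|\le\frac12+\gamma\le3\gamma/(2\eta)$, equation~\eqref{ss coefficient} gives, for $\bu\in\cV$,
\[
\sum_{\gamma\in\cG}|\bu\cdot\bc_\gamma|\ge\sum_{\chi\in\cQ}|\bu\cdot\bv_\chi|\sum_{\gamma\in\cG\cap\Gamma^S(\chi)}\frac{4\eta}{3\gamma}\ge M\|\bu\|,
\qquad\text{where }M=\eta\,\kappa(\cQ,\cV)\,W.
\]
Suppose that $\|R(\omega)\|\le B$. Then $\bw=\bx-R(\omega)$ satisfies $M-\|\bw\|>2B^2/\rho$ by~\eqref{W condition}, so Lemma~\ref{nearest lemma} provides a $\bz$ with $R(\omega)+X(\bz)\in\cC$. The set of all such $\bz$ is open and nonempty, and therefore has positive measure. By~\eqref{R small} this happens with positive probability, and Lemma~\ref{rotation lemma} yields $\mu(\cC)>0$.
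\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}(b)]
Let $\kappa_q$ be the least positive value of $\kappa(\cQ,\cH)$ over the finitely many races modulo $q$ and sets~$\cQ$, and define
\begin{equation}\label{W formula}
W(q)=\frac{(\phi(q)^{3/2}+6)B}{\eta\,\kappa_q}.
\end{equation}
Let $\cQ$ be the set of $W(q)$-robust characters. The spanning hypothesis gives $\kappa(\cQ,\cH)\ge\kappa_q$. It also gives~\eqref{separation}, so by the proof of part~(a) it suffices to show that every wedge has positive $\mu$-measure.

Given a wedge, let $\bx$ be the point of it whose coordinates are $B,2B,\dots,rB$ in some order. Take $\cV=\cH$ and $\rho=B/2$. The right side of~\eqref{W condition} is at most $(r^{3/2}+5)B$, so Proposition~\ref{mass prop} applies with $W=W(q)$ and shows that $\mu(\cC)>0$. For $\bp\in\cC$ and $j\ne k$, we have $\be_j-\be_k\in\cH$, and thus
\[
|(p_j-p_k)-(x_j-x_k)|=|(\be_j-\be_k)\cdot\Pi(\bp-\bx)|<\sqrt2\,\rho<B\le|x_j-x_k|.
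\]
The coordinates of $\bp$ are therefore ordered like those of $\bx$, and the wedge contains~$\cC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}(c)]
Let $\cQ$ be the set of robust characters and take $\cV=\cU$, so that $\kappa(\cQ,\cV)>0$. Let $\cA$ be an open ball that meets~$\cU$. The set $\cQ$ is nonempty and its members are $2$-sturdy, so Lemmas~\ref{null lemma}(b) and~\ref{density lemma} show that $\{x\colon E(x)\in\cA\}$ has logarithmic density $\mu(\cA)$.

Choose $\bx\in\cU$ and $\rho>0$ such that $\cA$ contains the open ball of radius $\rho$ about~$\bx$. The set $\cC$ of Proposition~\ref{mass prop} then satisfies $\cC\cap\cU\subset\cA$. Robust characters are $W$-robust for every $W$, so we may take $W$ large enough for~\eqref{W condition}. Since $\mu(\cU)=1$, we conclude that $\mu(\cA)\ge\mu(\cC\cap\cU)=\mu(\cC)>0$.
\end{proof}

\end{document}
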